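\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assum}[thm]{Assumptions}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\prox}{\mathrm{prox}}
\newcommand{\Solve}{\mathrm{Solve}}
\DeclareMathOperator*{\argmin}{argmin}

\title{Optimal Adaptive Sampling for Constrained and Composite Optimization with Unknown Strong Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper is motivated by the need for a sampling rule for the problem $\min f(x)+h(x)$, with $f$ stochastic and $h$ convex, that can be implemented as analyzed and that does not have to be tuned to the condition number. We propose a proximal gradient method whose test looks far ahead along the last step and checks whether the objective pulls the trial point back. If $f$ is $\mu$-strongly convex and $L$-smooth, the gradient variance is at most $\sigma^2$, and the initial gap is at most $\Delta$, the method reaches expected accuracy $\epsilon$ with $O(\sqrt{L/\mu}\log(\Delta/\epsilon))$ expected iterations and $O(\sigma^2/(\mu\epsilon))$ additional samples. Both bounds are optimal up to absolute constants, although the method is given no information about $\mu$. We also determine the reach of the norm test of Xie, Bollapragada, Byrd and Nocedal. It guarantees convergence, for a suitable steplength, if and only if its tolerance is below $2$, and it can require a factor of order $L/\mu$ more samples than necessary.
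\end{abstract}

\section{Introduction}
We are concerned with the number of iterations and samples needed to solve
\begin{equation}\label{prob}
\min_{x\in\R^n}\ \phi(x)=f(x)+h(x),\qquad f(x)=\E_\omega[F(x,\omega)],
\end{equation}
where $f$ is convex with an $L$-Lipschitz gradient and $h$ is convex. Constraints are included by letting $h$ be an indicator function. We write $x^*$ for a minimizer, $\phi^*=\phi(x^*)$ and $\phi_k=\phi(x_k)$. When $f$ is $\mu$-strongly convex, we put $\kappa=L/\mu$.

Xie, Bollapragada, Byrd and Nocedal \cite{xie} studied the iteration
\begin{equation}\label{pg}
x_{k+1}=\prox_{\alpha h}(x_k-\alpha g_k),\qquad R_k=(x_k-x_{k+1})/\alpha,
\end{equation}
in which $g_k$ is an unbiased estimate of $\nabla f(x_k)$ that satisfies the \emph{norm test}
\begin{equation}\label{normtest}
\Var_k[g_k]\le\theta^2\,\|\E_k[R_k]\|^2 .
\end{equation}
The subscript $k$ denotes conditioning on the past. Their main result \cite[Theorem 3.7]{xie} takes $\theta^2=\eta/2$ and $\alpha=(1-\eta)/L$, with $\eta\in(0,1)$. It states that the expected optimality gap contracts by the factor $1-(1-\eta)/\kappa$ at each step, and that it is $O(1/k)$ if $f$ is only convex. The method does not need $\mu$. This is its main advantage over a preset geometric growth of the sample size, whose proper rate depends on $\kappa$.

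This theorem has three limitations. The iteration count is proportional to $\kappa$ rather than $\sqrt\kappa$. The number of samples can exceed the optimal number by a factor of order $\kappa$, as we show in Section~\ref{sec:cost}. And since $\E_k[R_k]$ is unknown, the theorem does not cover the algorithm that is run in practice. The authors of \cite{xie} close by asking for a computable condition that is less restrictive than \eqref{normtest}.

Our goal is to remove all three limitations in the strongly convex case, still without using $\mu$. We do so with a test that spans several iterations and involves only computed points. Given $L$, a bound $\sigma^2$ on the variance and a bound $\Delta$ on the initial gap, the resulting method attains $\E[\phi(x)-\phi^*]\le\epsilon$ at an expected cost of
\begin{equation}\label{optimal}
O\Big(\sqrt\kappa\log\frac\Delta\epsilon\Big)\ \text{ iterations}\qquad\text{and}\qquad
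O\Big(\sqrt\kappa\log\frac\Delta\epsilon+\frac{\sigma^2}{\mu\epsilon}\Big)\ \text{ samples}
\end{equation}
(Theorem~\ref{main}). The hidden constants are absolute. These bounds match the classical lower bounds for first-order methods that do know $\mu$; see \cite{ny,gl}.

We also sharpen the theorem of \cite{xie} in its own setting. It covers $\theta<1/\sqrt2$. In Section~\ref{sec:norm} we extend it to all $\theta<2$ with a better contraction factor, obtain an $O(1/k^2)$ rate for convex $f$ on the same range, and show that the range cannot be enlarged.

\subsection{Literature Review}
The norm test goes back to Carter \cite{carter} and Byrd et al.\ \cite{byrd}. Beiser et al.\ \cite{beiser} adapted it to constraints independently of \cite{xie}. Bollapragada and Gupta \cite{bg} combine a condition of the type \eqref{normtest}, for $\theta<1/2$, with a preset momentum sequence. They obtain $O(\sqrt\kappa\log(1/\epsilon))$ iterations and a sample bound $O(\sqrt\kappa/\epsilon)$. Zhu, Huang and Chen \cite{zhu} study an accelerated method that takes $\mu$ as an input. The conditions analyzed in these papers involve exact gradients or exact expected steps. Ji and Lan \cite{jl} adapt to $L$ and to the noise level for general convex $f$.

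When $\mu$ is known, along with $L$, $\sigma$ and $\Delta$, the sample bound in \eqref{optimal} is attained by the multistage method of Ghadimi and Lan \cite{gl}. When there is no noise, acceleration without knowledge of $\mu$ is well understood \cite{nes,loz}. Stochastic methods that adapt to $\mu$ were given by Juditsky and Nesterov \cite{jn} and Cutkosky and Orabona \cite{co}, who lose logarithmic factors, and by Carmon and Hinder \cite{ch}, who lose doubly logarithmic ones. Those results concern bounded gradients and are not accelerated. We know of no earlier method that attains \eqref{optimal} without $\mu$.

Several ingredients of our method are borrowed. The outer loop is an inexact proximal point method \cite{rock}, used with stochastic inner solvers in \cite{km}. The inner solver is Lan's accelerated method \cite{lan}. Adjusting a step parameter by tests that are correct only with some probability is familiar from Cartis and Scheinberg \cite{cs}, and a search on the logarithm of the steplength is central to \cite{ch}. The new element is the look-ahead test, together with the search built on it.

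\section{Outline of the Algorithm}
For $\lambda>0$, let
\[
p_\lambda(u)=\argmin_x\ \phi(x)+\frac1{2\lambda}\|x-u\|^2,\qquad G_\lambda(u)=\frac{u-p_\lambda(u)}\lambda .
\]
The following procedure approximates $p_\lambda(u)$ from a starting point $x\in\operatorname{dom}h$, with noise level $\tau$. Throughout the paper, $c=10^{-5}$.

\begin{framed}
\noindent\textbf{Procedure $\Solve(x,u,\lambda,\tau)$}

\smallskip\noindent
Set $m=\lceil2\sqrt{L\lambda}/c\rceil$, $V=c^2L\lambda\tau^2/m$ and $x^0=z^0=x$.

\smallskip\noindent\textbf{For} $j=1,\dots,m$:
\begin{enumerate}
\item Set $y^j=\frac{j-1}{j+1}x^{j-1}+\frac2{j+1}z^{j-1}$.
\item Let $g^j$ be the average of $S=1+\lfloor\sigma^2/V\rfloor$ fresh samples of $\nabla_xF(y^j,\omega)$.
\item Set $z^j=\argmin_z\ (g^j)^Tz+h(z)+\frac1{2\lambda}\|z-u\|^2+\frac Lj\|z-z^{j-1}\|^2$.
\item Set $x^j=\frac{j-1}{j+1}x^{j-1}+\frac2{j+1}z^j$.
\end{enumerate}
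\textbf{Return} $x^m$.
\end{framed}

We call one pass through this loop an \emph{iteration}. It uses one batch of gradients and one evaluation of the proximal operator of $h$. The algorithm groups iterations into \emph{cycles}. Cycle $k$ has a noise level $\tau_k$ and a step parameter $\lambda_k\le\Lambda_k$, where
\begin{equation}\label{schedule}
\Lambda_k=4^k/L,\qquad \tau_k^2=\Delta/\Lambda_k .
\end{equation}
It begins by computing
\begin{equation}\label{step}
x_{k+1}=\Solve(x_k,x_k,\lambda_k,\tau_k),\qquad v_k=\frac{x_k-x_{k+1}}{\lambda_k},\qquad\gamma_k=\max\{\|v_k\|,\tau_k\}.
\end{equation}
It then selects $\lambda_{k+1}$, which determines both the length and the batch size of the next step. For this purpose we define the \emph{look-ahead test} with parameters $(t,\lambda)$, where $t\ge1$. We compute
\[
\tilde x=\Solve\big(x_{k+1},\ x_{k+1}-t\lambda v_k,\ \lambda,\ \sqrt t\,\tau_k\big)
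\]
and say that the test \emph{passes} if
\begin{equation}\label{test}
\|\tilde x-x_{k+1}\|>t\lambda\gamma_k/200 .
\end{equation}

\begin{framed}
\noindent\textbf{Algorithm 1: Adaptive Sampling with the Look-Ahead Test}

\smallskip\noindent\textbf{Input}: $x_0$, $L$, $\sigma$ and $\Delta$. Set $\lambda_0=1/L$.

\smallskip\noindent\textbf{For} $k=0,1,\dots$:
\begin{enumerate}
\item Compute $x_{k+1}$, $v_k$ and $\gamma_k$ by \eqref{step}. Set $\lambda=\max\{\lambda_k/2,1/L\}$.
\item \textbf{For} $i=0,1,\dots$: set $\ell=\log_2(\Lambda_{k+1}/\lambda)$ and $t=2^{\lfloor\sqrt{\min\{i,\ell\}}\rfloor}$. If $\ell=0$, go to Step~4. Otherwise run the test $(t,\lambda)$. If it fails, go to Step~3. If it passes, set $\lambda\leftarrow2\lambda$.
\item \textbf{While} $t>1$: set $t\leftarrow t/2$ and run the test $(t,\lambda)$. If it passes, set $\lambda\leftarrow2\lambda$.
\item Set $\lambda_{k+1}=\lambda$.
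\end{enumerate}
\textbf{End For}
\end{framed}

Note that $L\lambda$ is always a power of $2$. Step~3 doubles $\lambda$ at most $\sqrt\ell\le\ell$ times, so that $\lambda_k/2\le\lambda_{k+1}\le\Lambda_{k+1}$.

To see the role of $t$, suppose that we simply doubled $\lambda$ until $G_\lambda(x_{k+1})$ became small. This could take $\log\kappa$ trials, each costing about $\sigma^2/\tau_k^2$ samples. Looking $t$ times farther ahead multiplies the signal by $t$. We can then afford a noise level that is $\sqrt t$ times larger, and both the sampling cost and the bound on the error probability of the test are divided by $t$. The price is that a failed test locates the right parameter only up to a factor $t$. Step~3 removes this uncertainty.

\section{Analysis of the Algorithm}
We first bound the error of $\Solve$, then determine what the test reveals, and finally combine the two. We work under the following assumptions.

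\begin{assum}\label{A}
The function $f$ is $\mu$-strongly convex, with $\mu>0$, and has an $L$-Lipschitz gradient. The function $h$ is closed, convex and proper, and $\phi_0-\phi^*\le\Delta$ with $0<\Delta<\infty$. For every $x\in\operatorname{dom}h$, the sample gradient $\nabla_xF(x,\omega)$ has mean $\nabla f(x)$, and $\E\|\nabla_xF(x,\omega)-\nabla f(x)\|^2\le\sigma^2$.
\end{assum}

We recall some standard facts \cite{bc}. We have $G_\lambda(x)\in\partial\phi(p_\lambda(x))$. The map $G_\lambda$ is $(1/\lambda)$-Lipschitz, and $p_\lambda$ is $(1+\lambda\mu)^{-1}$-Lipschitz and fixes $x^*$. The subgradient inequality at $p_\lambda(x)$ gives
\begin{equation}\label{P1}
\lambda\|G_\lambda(x)\|^2\le\phi(x)-\phi(p_\lambda(x)).
\end{equation}
If $a\in\partial\phi(p)$, the monotonicity of $\partial\phi$ and strong convexity give
\begin{equation}\label{P2}
a^TG_\lambda(p)\ge\|G_\lambda(p)\|^2,\qquad\|p-x^*\|\le\frac{\|a\|}\mu,\qquad\phi(p)-\phi^*\le\frac{\|a\|^2}{2\mu}.
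\end{equation}

\subsection{A Fundamental Inequality}
The usual bound on the expected error of the inner solver would give each test a constant error probability. This is too large, since a cycle may contain many tests. The next lemma separates the error into a deterministic part and a part due to noise.

\begin{lem}\label{inner}
Suppose that Assumptions~\ref{A} hold, and fix $x\in\operatorname{dom}h$, $u\in\R^n$, $\lambda\ge1/L$ and $\tau>0$. Let $\Phi=\phi+\frac1{2\lambda}\|\cdot-u\|^2$, $p=p_\lambda(u)$ and $\hat x=\Solve(x,u,\lambda,\tau)$. Then there is a random variable $\xi\ge0$ with $\E[\xi^2]\le c^2\tau^2$ such that
\begin{equation}\label{fund}
\|\hat x-p\|\le\sqrt{2\lambda(\Phi(\hat x)-\Phi(p))}\le c\|x-p\|+\lambda\xi .
\end{equation}
The procedure uses $m\le3\sqrt{L\lambda}/c$ iterations and at most $m+9\sigma^2/(c^4\tau^2)$ samples.
\end{lem}

\begin{proof}
The two counts follow from the definitions of $m$, $V$ and $S$. The first inequality in \eqref{fund} holds because $\Phi$ is $(1/\lambda)$-strongly convex. All the points $x^j,y^j,z^j$ lie in $\operatorname{dom}h$. Put $H=\Phi-f$, $e_j=g^j-\nabla f(y^j)$, and
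\[
w_j=\frac j{2L},\qquad W_j=\sum_{i\le j}w_i=\frac{j(j+1)}{4L},\qquad U_j=2W_j(\Phi(x^j)-\Phi(p))+\|z^j-p\|^2 .
\]
We have $W_jx^j=W_{j-1}x^{j-1}+w_jz^j$, $W_j(x^j-y^j)=w_j(z^j-z^{j-1})$ and $Lw_j^2\le W_j$. Expanding $f$ around $y^j$ and using convexity, we obtain
\begin{align*}
W_jf(x^j)&\le W_{j-1}f(x^{j-1})+w_j\big[f(p)+\nabla f(y^j)^T(z^j-p)\big]+\tfrac12\|z^j-z^{j-1}\|^2,\\
W_jH(x^j)&\le W_{j-1}H(x^{j-1})+w_jH(z^j).
\end{align*}
The optimality of $z^j$ gives
\[
w_j\big[(g^j)^T(z^j-p)+H(z^j)-H(p)\big]+\tfrac12\|z^j-z^{j-1}\|^2\le\tfrac12\|z^{j-1}-p\|^2-\tfrac12\|z^j-p\|^2 .
\]
Adding the three inequalities, we find that $U_j\le U_{j-1}+2w_je_j^T(p-z^j)$.

Let $\bar z$ be the value that $z^j$ would take if $e_j$ were zero. The last inequality, applied with $e_j=0$, shows that $\|\bar z-p\|^2\le U_{j-1}$. Proximal operators are nonexpansive, so $\|z^j-\bar z\|\le w_j\|e_j\|$. Therefore
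\[
U_j\le U_{j-1}+2w_je_j^T(p-\bar z)+2w_j^2\|e_j\|^2=\|\zeta+e'\|^2,
\]
where $\zeta,e'\in\R^{n+1}$ are given by
\[
\zeta=\Big(\tfrac1{\sqrt2}(p-\bar z),\ \sqrt{U_{j-1}-\tfrac12\|p-\bar z\|^2}\Big),\qquad e'=(\sqrt2\,w_je_j,\ 0).
\]
The vector $\zeta$ is determined before $g^j$ is drawn, and $\|\zeta\|^2=U_{j-1}$.

Let $r=\|x-p\|=\sqrt{U_0}$. The function $(\|\cdot\|-r)_+^2$ is the squared distance to a ball, so its gradient is $2$-Lipschitz. Since $e_j$ has conditional mean zero and variance at most $V$,
\[
\E\big[(\sqrt{U_j}-r)_+^2\big]\le\E\big[(\sqrt{U_{j-1}}-r)_+^2\big]+2w_j^2V .
\]
Thus $Z=(\sqrt{U_m}-r)_+$ satisfies $\E[Z^2]\le2Vw_mW_m=c^2\tau^2\lambda W_m$. Set $\xi=Z/\sqrt{\lambda W_m}$. Since $W_m\ge\lambda/c^2$,
\[
\sqrt{2\lambda(\Phi(\hat x)-\Phi(p))}\le\sqrt{\lambda/W_m}\,(r+Z)\le cr+\lambda\xi .\qedhere
\]
\end{proof}

\subsection{What the Test Measures}
In the rest of this section, $\E_k$ denotes expectation conditioned on everything that precedes cycle $k$. Let $\xi_k$ be the variable given by Lemma~\ref{inner} for the call in \eqref{step}, and define
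\[
a_k=G_{\lambda_k}(x_k),\qquad \bar x_k=p_{\lambda_k}(x_k),\qquad\nu_k=c\|a_k\|+\xi_k .
\]
Then $a_k\in\partial\phi(\bar x_k)$, and \eqref{fund} yields
\begin{equation}\label{nu}
\|x_{k+1}-\bar x_k\|=\lambda_k\|v_k-a_k\|\le\lambda_k\nu_k,\qquad\|a_k\|\le\gamma_k+\nu_k .
\end{equation}
The next lemma describes the exact version of the test. A short response shows that $t\lambda$ is large enough, and a long response shows that $\lambda$ is not too large.

\begin{lem}\label{probe}
Suppose that Assumptions~\ref{A} hold. Let $t\ge1$, $\lambda\ge\lambda_k/2$ and
$d=\big(x_{k+1}-p_\lambda(x_{k+1}-t\lambda v_k)\big)/\lambda$.
\begin{enumerate}
\item[(i)] We have $\|G_\lambda(x_{k+1})\|\le\gamma_k+3\nu_k$.
\item[(ii)] If $\nu_k\le\gamma_k/200$ and $\|d\|<t\gamma_k/100$, then $\|G_{t\lambda}(x_{k+1})\|\le\gamma_k/4$.
\item[(iii)] If $\|d\|\ge t\gamma_k/500$, then $\lambda\le\bar\lambda_k$, where
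\[
\bar\lambda_k=\frac{1500}\mu+1000\,\frac{\nu_k}{\gamma_k}\Big(\lambda_k+\frac1\mu\Big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
We write $x=x_{k+1}$ and drop the subscript from $a,v,\gamma,\nu,\bar x$.

(i) By \eqref{P2} and \eqref{nu}, $\|G_\lambda(\bar x)\|\le\|a\|\le\gamma+\nu$ and $\|G_\lambda(x)-G_\lambda(\bar x)\|\le\lambda_k\nu/\lambda\le2\nu$.

(ii) Let $b=G_{t\lambda}(x)$ and $b'=G_{t\lambda}(\bar x)$, and suppose that $\|b\|>\gamma/4$. As in (i), $\|b-b'\|\le2\nu$ and $\|b\|\le\gamma+3\nu$. In particular $\|b'\|\ge0.24\gamma$. By \eqref{P2},
\[
v^Tb=a^Tb'+a^T(b-b')+(v-a)^Tb\ge(0.24\gamma)^2-2\nu(\gamma+\nu)-\nu(\gamma+3\nu)\ge\gamma^2/25 .
\]
Now $d-tv\in\partial\phi(x-\lambda d)$ and $b\in\partial\phi(x-t\lambda b)$. Monotonicity gives $(d-tv-b)^T(tb-d)\ge0$. Expanding and discarding $-\|d\|^2-t\|b\|^2$, we get
\[
t^2v^Tb\le(t+1)\,b^Td+t\,v^Td\le t\,(2\|b\|+\|v\|)\,\|d\|\le4t\gamma\|d\| .
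\]
Hence $\|d\|\ge t\gamma/100$, which is a contradiction.

(iii) By \eqref{P2} and \eqref{nu}, $\|x-x^*\|\le(\gamma+\nu)/\mu+\lambda_k\nu$. The Lipschitz bound on $p_\lambda$ gives
\[
\lambda\|d\|\le\|x-x^*\|+\frac{\|x-x^*\|+t\lambda\gamma}{1+\lambda\mu}\le2\|x-x^*\|+\frac{t\gamma}\mu\le t\gamma\Big[\frac3\mu+\frac{2\nu}\gamma\Big(\lambda_k+\frac1\mu\Big)\Big].
\]
Dividing by $\|d\|\ge t\gamma/500$ completes the proof.
\end{proof}

We now account for the noise in the tests. In every cycle, whatever the outcomes,
\begin{equation}\label{sumt}
\sum_{\text{tests}}\frac1t\le14 .
\end{equation}
Indeed, in Step~2 we have $1/t\le2^{-\lfloor\sqrt i\rfloor}+2^{-\lfloor\sqrt\ell\rfloor}$, neither $i$ nor $\ell$ repeats a value, and $\sum_{j\ge0}2^{-\lfloor\sqrt j\rfloor}=6$. Step~3 contributes at most $2$.

\begin{lem}\label{cycle}
Suppose that Assumptions~\ref{A} hold. Then, for all $k$,
\begin{align}
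\E_k[\lambda_{k+1}]&\le0.6\,\lambda_k+4000/\mu,\label{lamrec}\\
\E_k\|a_{k+1}\|^2&\le\tfrac18\big(\|a_k\|^2+\tau_k^2\big)+\E_k\|G_{\Lambda_{k+1}}(x_{k+1})\|^2 .\label{arec}
\end{align}
\end{lem}

\begin{proof}
Consider a test $(t,\lambda)$, and let $d$ be as in Lemma~\ref{probe}. By Lemma~\ref{inner}, the number $\|\tilde x-x_{k+1}\|/\lambda$ differs from $\|d\|$ by at most $c\|d\|+\xi$, where $\xi$ has conditional second moment at most $c^2t\tau_k^2$. Call the test \emph{accurate} if $\xi\le t\gamma_k/400$. By \eqref{test}, an accurate test that fails has $\|d\|<t\gamma_k/100$, and an accurate test that passes has $\|d\|\ge t\gamma_k/500$.

Given all that precedes it, a test is inaccurate with probability at most $\pi=(400c\tau_k)^2/(t\gamma_k^2)$, by Chebyshev's inequality. By \eqref{sumt}, the numbers $\pi$ of a cycle sum to at most $10^{-3}\tau_k^2/\gamma_k^2\le10^{-3}$. Let $B$ be the number of inaccurate tests in the cycle, and let $\E'$ denote expectation conditioned on everything up to the end of Step~1. Then
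\begin{equation}\label{bad}
\E'[B]\le10^{-3}\tau_k^2/\gamma_k^2,\qquad\E'[2^B]\le e^{0.001}.
\end{equation}
The second bound holds because $2^B\exp(-\sum\pi)$, evaluated after each successive test, is a supermartingale.

By Lemma~\ref{probe}(iii), each doubling of $\lambda$ either starts from a value at most $\bar\lambda_k$ or follows an inaccurate test. Since $1/L\le1/\mu$, this gives
\[
\lambda_{k+1}\le2^B\big(\lambda_k/2+1/\mu+2\bar\lambda_k\big).
\]
By \eqref{nu}, $(1-c)\nu_k\le c\gamma_k+\xi_k$. As $\gamma_k\ge\tau_k$, it follows that $\E_k[\nu_k/\gamma_k]\le3c$. Using \eqref{bad}, we obtain $\E_k[\lambda_{k+1}]\le e^{0.001}(0.56\lambda_k+3002/\mu)$, which implies \eqref{lamrec}.

To prove \eqref{arec}, we bound $a_{k+1}=G_{\lambda_{k+1}}(x_{k+1})$ in four cases.
\begin{itemize}
\item If Step~2 ends with $\ell=0$, then $a_{k+1}=G_{\Lambda_{k+1}}(x_{k+1})$.
\item If $\nu_k>\gamma_k/200$, Lemma~\ref{probe}(i) gives $\|a_{k+1}\|\le203\nu_k$.
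\item If $\nu_k\le\gamma_k/200$ and $B\ge1$, it gives $\|a_{k+1}\|^2\le2\gamma_k^2B$.
\item Otherwise, Step~2 ends with an accurate test that fails, so $\|G_{t\lambda}(x_{k+1})\|\le\gamma_k/4$ by Lemma~\ref{probe}(ii). Step~3 preserves this inequality: a pass restores the product $t\lambda$, and a failure establishes it for the new product. Step~3 ends with $t=1$, so $\|a_{k+1}\|\le\gamma_k/4$.
\end{itemize}
In all cases,
\[
\|a_{k+1}\|^2\le\|G_{\Lambda_{k+1}}(x_{k+1})\|^2+203^2\nu_k^2+2\gamma_k^2B+\gamma_k^2/16 .
\]
Let $s^2=\|a_k\|^2+\tau_k^2$. Then $\E_k[\nu_k^2]\le2c^2s^2$. Since $\gamma_k^2\le\tau_k^2+\frac32\|a_k\|^2+3\nu_k^2$, we also have $\E_k[\gamma_k^2]\le1.6s^2$. With \eqref{bad}, the last three terms have total expectation at most $(10^{-5}+0.002+0.1)s^2\le s^2/8$.
\end{proof}

\subsection{Convergence and Complexity}
We are ready to prove the main result. Algorithm~1 uses neither $\mu$ nor $\epsilon$, so the bounds hold for all $\epsilon$ along a single run.

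\begin{thm}\label{main}
Suppose that Assumptions~\ref{A} hold and that $\{x_k\}$ is generated by Algorithm~1. Then, for all $k$,
\begin{equation}\label{rate}
\E[\phi_k-\phi^*]\le20\,\kappa\,4^{-k}\Delta .
\end{equation}
Let $0<\epsilon\le\Delta/2$ and $K=\lceil\log_4(20\kappa\Delta/\epsilon)\rceil$, so that $\E[\phi_K-\phi^*]\le\epsilon$. Let $I$ and $N$ be the numbers of iterations and samples used in cycles $0,\dots,K-1$, tests included. There is an absolute constant $C$ such that
\begin{equation}\label{cost}
\E[I]\le C\sqrt\kappa\,\log\frac\Delta\epsilon\qquad\text{and, on every run,}\qquad N\le I+C\,\frac{\sigma^2}{\mu\epsilon}.
\end{equation}
\end{thm}

\begin{proof}
Since $\lambda_0\le1/\mu$, inequality \eqref{lamrec} gives
\begin{equation}\label{lam}
\E[\lambda_k]\le10^4/\mu\qquad\text{for all }k .
\end{equation}

\emph{Bound on $a_k$.} We show by induction that $\E\|a_k\|^2\le9\tau_k^2$. For $k=0$ this follows from \eqref{P1}. Let $D_k$ be the distance from $x_k$ to the set $\mathcal L=\{x:\phi(x)\le\phi^*+\Delta\}$, so that $D_0=0$. Each $p_\lambda$ is nonexpansive and maps $\mathcal L$ into itself. Hence \eqref{nu} gives $D_{j+1}\le D_j+\Lambda_j\nu_j$.

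Suppose that the claim holds for $j\le k$. Then $(\E[\nu_j^2])^{1/2}\le4c\tau_j$ for these $j$. Since $\Lambda_j\tau_j$ doubles with $j$, Minkowski's inequality gives $(\E[D_{k+1}^2])^{1/2}\le4c\Lambda_{k+1}\tau_{k+1}$. By \eqref{P1} and \eqref{schedule}, $\|G_{\Lambda_{k+1}}\|\le\tau_{k+1}$ on $\mathcal L$. Therefore
\[
\E\|G_{\Lambda_{k+1}}(x_{k+1})\|^2\le\E\big[(\tau_{k+1}+D_{k+1}/\Lambda_{k+1})^2\big]\le2\tau_{k+1}^2 .
\]
Now \eqref{arec} yields $\E\|a_{k+1}\|^2\le\frac{10}8\tau_k^2+2\tau_{k+1}^2=7\tau_{k+1}^2$, which completes the induction.

\emph{Bound on the gap.} Applied to the call in \eqref{step}, inequality \eqref{fund} reads
\[
\phi_{k+1}+\tfrac{\lambda_k}2\|v_k\|^2\le\phi(\bar x_k)+\tfrac{\lambda_k}2\|a_k\|^2+\tfrac{\lambda_k}2\nu_k^2 .
\]
By \eqref{nu}, $\|a_k\|^2-\|v_k\|^2\le2\|a_k\|\nu_k$. Thus
\begin{align*}
\E_k[\phi_{k+1}-\phi^*]&\le\frac{\|a_k\|^2}{2\mu}+\lambda_k\E_k\big[\|a_k\|\nu_k+\tfrac12\nu_k^2\big]&&\text{(by \eqref{P2})}\\
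&\le\frac{\|a_k\|^2}{2\mu}+2c\lambda_k\big(\|a_k\|^2+\tau_k^2\big)&&\text{(since $\E_k[\xi_k^2]\le c^2\tau_k^2$)}\\
&\le\frac{\|a_k\|^2}{2\mu}+2c(\phi_k-\phi^*)+2c\lambda_k\tau_k^2&&\text{(by \eqref{P1})}.
\end{align*}
Let $u_k=\mu\,\E[\phi_k-\phi^*]/\tau_k^2$. Then $u_0\le1$, and \eqref{lam} gives $u_{k+1}\le4(4.5+2cu_k+0.2)$. Hence $u_k\le20$ for all $k$, which is \eqref{rate}.

\emph{Samples.} By Lemma~\ref{inner} and \eqref{sumt}, the samples of cycle $k$ exceed its iterations by at most $15\cdot9\sigma^2/(c^4\tau_k^2)$. Summing, we get $N\le I+45\sigma^2/(c^4\tau_K^2)$. The definition of $K$ gives $\tau_K^2\ge\mu\epsilon/80$.

\emph{Iterations.} Let $\ell_k=\log_2(\Lambda_k/\lambda_k)\ge0$, and let $i$ and $\ell$ be the final values in Step~2 of cycle $k$. Since $\lambda_{k+1}\ge2^{i-1}\lambda_k$, we have $0\le i\le3+\ell_k-\ell_{k+1}$. Since $\ell\le\ell_{k+1}+\sqrt\ell$, we have $\sqrt\ell\le1+\sqrt{\ell_{k+1}}$. So Step~3 runs at most $1+\sqrt{s_k}$ tests, where
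\[
s_k=\min\{3+\ell_k-\ell_{k+1},\ \ell_{k+1}\}.
\]
Every test has $\lambda\le\lambda_{k+1}$, the values of $\lambda$ in Step~2 grow geometrically, and $\lambda_k\le2\lambda_{k+1}$. By Lemma~\ref{inner}, cycle $k$ therefore takes $O(J_k)$ iterations, where
\[
J_k=\sqrt{L\lambda_{k+1}}\,(1+\sqrt{s_k})\le2^{k+1}\,2^{-\ell_{k+1}/2}\big(1+\sqrt{\ell_{k+1}}\big).
\]
Let $k_0=\lfloor\log_4\kappa\rfloor$ and $T=K-k_0$. Then $1\le T=O(\log(\Delta/\epsilon))$ and $2^K\le2^T\sqrt\kappa$. We split the cycles into three groups.

For $k<k_0$ we have $J_k=O(2^k)$. These cycles contribute $O(\sqrt\kappa)$ in total.

For $k_0\le k<K$ with $\ell_{k+1}\ge4T$, we have $J_k\le\sqrt\kappa\,2^{-\ell_{k+1}/4}(1+\sqrt{\ell_{k+1}})=O(\sqrt\kappa)$. These cycles contribute $O(\sqrt\kappa\,T)$.

To treat the remaining cycles, define $Q_k=3+\min\{\ell_k,8T\}-\min\{\ell_{k+1},8T\}$ for all $k_0\le k<K$. Then $Q_k\ge0$ and $\sum_kQ_k\le11T$. If $\ell_{k+1}<4T$, then $s_k\le Q_k$. Indeed, $Q_k=3+\ell_k-\ell_{k+1}$ when $\ell_k\le8T$, and $Q_k\ge4T>\ell_{k+1}$ otherwise. By the Cauchy--Schwarz inequality and \eqref{lam}, the expected contribution of these cycles is at most
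\[
\Big(\sum_{k=k_0}^{K-1}\E[L\lambda_{k+1}]\Big)^{1/2}\Big(\E\sum_{k=k_0}^{K-1}(1+\sqrt{Q_k})^2\Big)^{1/2}\le\sqrt{10^4\kappa T}\,\sqrt{24T}.
\]
Adding the three groups gives $\E[I]=O(\sqrt\kappa\,T)$.
\end{proof}

\subsection{Choice of the Sample Size from Sample Variances}
An overestimate of $\Delta$ enters \eqref{cost} only through a logarithm. Under a fourth moment condition, the same can be arranged for $\sigma$. We use a two-stage rule in the spirit of Hickernell et al.\ \cite{hick}.

Let $e(y)=\nabla_xF(y,\omega)-\nabla f(y)$ and $\sigma(y)^2=\E\|e(y)\|^2$. Suppose that we know a crude bound $\bar\sigma\ge\sigma$ and a number $\beta\ge1$ such that $\E\|e(y)\|^4\le\beta\sigma(y)^4$ on $\operatorname{dom}h$. In Step~2 of $\Solve$, we first draw $P=\lceil32\beta\log(2+2\bar\sigma^2/V)\rceil$ independent pairs of gradients at $y^j$. Let $Y$ be half the average squared distance within a pair. We then form $g^j$ from $S=1+\lfloor4Y/V\rfloor$ fresh samples.

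\begin{cor}
Suppose that Assumptions~\ref{A} and the fourth moment condition hold, and that $S$ is chosen in this way. Then \eqref{rate} and the bound on $\E[I]$ remain valid, and
\[
\E[N]=O\Big(\frac{\sigma^2}{\mu\epsilon}+\beta\sqrt\kappa\,\log\frac\Delta\epsilon\,\log\Big(2+\frac{\bar\sigma^2}{\mu\epsilon}\Big)\Big).
\]
\end{cor}

\begin{proof}
Condition on $y=y^j$. We may assume that $\sigma(y)>0$. The variable $Y$ is an average of $P$ independent nonnegative variables with mean $\sigma(y)^2$ and second moment at most $4\beta\sigma(y)^4$. Chernoff's method, with $e^{-s}\le1-s+s^2/2$ for $s\ge0$, shows that $Y\le\sigma(y)^2/2$ has probability at most $e^{-P/(32\beta)}$. Hence $g^j$ is unbiased, with variance
\[
\sigma(y)^2\,\E[1/S]\le V/2+\bar\sigma^2e^{-P/(32\beta)}\le V .
\]
This is all that the error analysis requires of $g^j$. Moreover $\E[S]\le1+4\sigma^2/V$. Finally, $V\ge c^3\tau_K^2/3$ in the first $K$ cycles, which bounds $P$.
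\end{proof}

\section{The Reach of the Norm Test}\label{sec:norm}
We now return to the test \eqref{normtest}. We determine the tolerances for which it is valid, and then show that its sampling cost can be far from optimal.

\subsection{The Full Range of the Tolerance}
The derivation of \eqref{normtest} in \cite{xie} discards the variance of the step. If this variance is kept, it offsets part of the noise. For $\theta+L\alpha<2$, define
\[
b=1-\frac{L\alpha}2,\qquad\delta=b-\frac{\theta^2}{4b}>0,\qquad M=\frac{(1+\theta^2-2\delta)_+}\delta .
\]
We also consider an accelerated iteration with a damped auxiliary step, following the treatment of the case $h=0$ by Vaswani, Bach and Schmidt \cite{vbs}. It starts from $z_0=x_0$ and sets
\begin{equation}\label{acc}
y_k=\frac{kx_k+2z_k}{k+2},\qquad x_{k+1}=\prox_{\alpha h}(y_k-\alpha g_k),\qquad z_{k+1}=z_k-\frac{(k+1)\alpha\delta}{1+\theta^2}R_k .
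\end{equation}
Here $g_k$ estimates $\nabla f(y_k)$ and $R_k=(y_k-x_{k+1})/\alpha$.

\begin{thm}\label{range}
Suppose that $f$ is $\mu$-strongly convex, with $\mu\ge0$, and has an $L$-Lipschitz gradient, that $h$ is closed, convex and proper, and that $x^*$ exists. Let $x_0\in\operatorname{dom}h$, and let each $g_k$ be unbiased, have finite variance and satisfy \eqref{normtest}. If $0\le\theta<2$ and $0<\alpha<(2-\theta)/L$, then iteration \eqref{pg} satisfies
\begin{equation}\label{pgrates}
\E_k[\phi_{k+1}-\phi^*]\le(1-2\delta\alpha\mu)(\phi_k-\phi^*),\qquad
\E[\phi_k-\phi^*]\le\frac{\|x_0-x^*\|^2+\alpha M(\phi_0-\phi^*)}{2\alpha k},
\end{equation}
and iteration \eqref{acc} satisfies
\begin{equation}\label{accrate}
\E[\phi_k-\phi^*]\le\frac{(1+\theta^2)\|x_0-x^*\|^2}{\alpha\delta\,k(k+1)} .
\end{equation}
If $\theta\ge2$, then for every $\alpha>0$ there is an instance with $\mu=L=1$ on which \eqref{pg} gives $\E[\phi_k]\to\infty$.
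\end{thm}

\begin{proof}
For iteration \eqref{pg}, put $y_k=x_k$. Let $e=g_k-\nabla f(y_k)$ and $\bar R=\E_k[R_k]$. Since $R_k-g_k\in\partial h(x_{k+1})$, the smoothness and strong convexity of $f$ give, for any $z$,
\[
\phi_{k+1}\le\phi(z)+(R_k-e)^T(y_k-z)-\tfrac\mu2\|y_k-z\|^2-\alpha b\|R_k\|^2+\alpha e^TR_k .
\]
By Young's inequality,
\[
\E_k[e^TR_k]=\E_k[e^T(R_k-\bar R)]\le\Var_k[g_k]/(4b)+b\,\Var_k[R_k].
\]
We now use $\E_k\|R_k\|^2=\|\bar R\|^2+\Var_k[R_k]$ and \eqref{normtest}. For any $z$ determined by the past, we obtain
\begin{equation}\label{key}
\E_k[\phi_{k+1}]\le\phi(z)+\bar R^T(y_k-z)-\tfrac\mu2\|y_k-z\|^2-\alpha\delta\|\bar R\|^2 .
\end{equation}
The map $g_k\mapsto R_k$ is nonexpansive, so $\Var_k[R_k]\le\Var_k[g_k]$ and
\begin{equation}\label{second}
\E_k\|R_k\|^2\le(1+\theta^2)\|\bar R\|^2 .
\end{equation}

Consider \eqref{pg}. Let $s=2\delta\alpha\mu$, and note that $s\le L\alpha(2-L\alpha)\le1$. Take $z=x_k+s(x^*-x_k)$ in \eqref{key}, and write $r=\|x_k-x^*\|$. By strong convexity,
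\[
\E_k[\phi_{k+1}-\phi^*]\le(1-s)(\phi_k-\phi^*)-\tfrac12\mu sr^2+sr\|\bar R\|-\alpha\delta\|\bar R\|^2 .
\]
The last three terms sum to $-\alpha\delta(\|\bar R\|-\mu r)^2\le0$. This proves the first bound in \eqref{pgrates}.

Next, the choice $z=x_k$ gives $\alpha\delta\|\bar R\|^2\le\phi_k-\E_k[\phi_{k+1}]$. Combining this with \eqref{second} and with \eqref{key} for $z=x^*$, we get
\[
\E_k\|x_{k+1}-x^*\|^2\le\|x_k-x^*\|^2-2\alpha\,\E_k[\phi_{k+1}-\phi^*]+\alpha M(\phi_k-\E_k[\phi_{k+1}]).
\]
The second bound follows by summation, because $\E[\phi_k]$ is nonincreasing.

For \eqref{acc}, let $w=(k+1)\alpha\delta/(1+\theta^2)$ and $W_k=k(k+1)\alpha\delta/(2(1+\theta^2))$. Then $W_{k+1}=W_k+w$ and $w^2(1+\theta^2)/2\le W_{k+1}\alpha\delta$. Taking $z=(W_kx_k+wx^*)/W_{k+1}$ in \eqref{key}, and using \eqref{second}, we have
\begin{align*}
W_{k+1}\E_k[\phi_{k+1}-\phi^*]&\le W_k(\phi_k-\phi^*)+w\bar R^T(z_k-x^*)-W_{k+1}\alpha\delta\|\bar R\|^2,\\
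\tfrac12\E_k\|z_{k+1}-x^*\|^2&\le\tfrac12\|z_k-x^*\|^2-w\bar R^T(z_k-x^*)+W_{k+1}\alpha\delta\|\bar R\|^2 .
\end{align*}
Adding and telescoping gives \eqref{accrate}.

Finally, let $\theta\ge2$. Take $f(x)=x^2/2$, let $h$ be the indicator of $[0,\infty)$, and start at $x_0=0$. If $x_k>0$, let $g_k$ be exact. If $x_k=0$, let $g_k=\pm2^k$ with equal probabilities. In the latter case $\E_k[R_k]=-2^{k-1}$ and $\Var_k[g_k]=4^k$, so \eqref{normtest} holds. With probability $2^{-k-1}$ we have $x_0=\dots=x_k=0$ and $x_{k+1}=\alpha2^k$. Thus $\E[\phi_{k+1}]\ge\alpha^22^{k-2}$.
\end{proof}

For the parameters of \cite{xie}, we have $2\delta=1+\eta-\eta/(2+2\eta)>1+\theta^2$. Hence $M=0$, and \eqref{pgrates} recovers their sublinear bound and strictly improves their linear rate.

An accelerated bound with no restriction on the tolerance is stated in \cite[Theorem 1]{zhu}, for a test in which $\E_k[R_k]$ is replaced by its noise-free value. Some restriction is needed there as well. Take $f(x)=x+x^2/2$ on $[0,\infty)$, $x_0=0.1$ and total tolerance $3$, for which the prescribed steplength is $0.1$. The noise-free value of $R_0$ is $1$, so the noise $\pm2.9$ is admissible. It gives $\E[\phi_1-\phi^*]>0.15$, while the stated bound is less than $0.11$.

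\subsection{The Sampling Cost}\label{sec:cost}
The last result shows that no admissible tolerance brings \eqref{pg}--\eqref{normtest} close to the sample bound of Theorem~\ref{main}.

\begin{thm}
Let $\kappa\ge2$, $h=0$ and $f(x)=\frac12x^T\mathrm{diag}(\mu,L)\,x$. Let the noise in a sample gradient be $(\pm\sigma,0)$ with equal probabilities, and let $x_0$ lie on the first axis. Suppose that \eqref{pg} is run with $\alpha\le1/L$, and that $g_k$ averages $S_k$ fresh samples, where $S_k$ is determined by the past and ensures \eqref{normtest}. If $\E[\phi_K-\phi^*]\le\epsilon$ and $0<\epsilon\le(\phi_0-\phi^*)/2$, then
\[
\sum_{k=0}^{K-1}\E[S_k]\ge\frac{\kappa}{32\,\theta^2}\cdot\frac{\sigma^2}{\mu\epsilon}.
\]
\end{thm}

\begin{proof}
The iterates stay on the first axis. Let $\rho=(1-\alpha\mu)^2\ge1/4$. Then $\E\|x_{k+1}\|^2\ge\rho\,\E\|x_k\|^2$. It follows that $\rho^K\le1/2$ and $\E\|x_{K-j}\|^2\le2\epsilon\rho^{-j}/\mu$. The test requires $S_k\ge\sigma^2/(\theta\mu\|x_k\|)^2$, so Jensen's inequality gives $\E[S_{K-j}]\ge\sigma^2\rho^j/(2\theta^2\mu\epsilon)$. Finally,
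\[
\sum_{j=1}^K\rho^j=\frac{\rho(1-\rho^K)}{1-\rho}\ge\frac1{16\alpha\mu}\ge\frac\kappa{16}.\qedhere
\]
\end{proof}

\section{Final Remarks}
Adaptive sampling is meant to free the user from choosing how fast the sample size grows. We have shown that, for strongly convex constrained and composite problems, this costs only a constant factor in both iterations and samples. The key is the test \eqref{test}, whose sampling cost and error probability both decrease as it looks farther ahead.

Some matters remain open. Our constants are very large, since they were chosen to keep the proofs short, and we have not tested the method numerically. The method requires $L$ and a bound on the initial gap. It does not certify that a given accuracy has been reached, because the index $K$ in Theorem~\ref{main} depends on $\mu$. For general convex $f$, our guarantees are those of Theorem~\ref{range}, which still rely on the idealized condition \eqref{normtest}.

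\end{document}
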